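\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\I}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{Scaling Limits of Non-neutral Genealogies\\ under Arbitrary Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M\"ohle and Sagitov showed that the continuous-time limits of neutral genealogies are the $\Xi$-coalescents.
We extend their classification to populations with heritable fitness, without restricting the strength or the form of selection on types.
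The main requirement is that two lineages pass through a common state of the mutation mechanism sooner than they merge.
Given the types and family sizes, the genealogy is then asymptotically neutral, and it converges to Kingman's coalescent as soon as the genealogy of two individuals does.
For stationary mixing populations every limit is a $\Xi$-coalescent.
With finitely many alleles the theory reaches the sharp threshold at which mutation is just faster than coalescence.
Under the mixing condition customary in sequential Monte Carlo we obtain a total variation bound, and necessary and sufficient conditions for both Kingman and multiple-merger limits.
\end{abstract}

\section{Introduction}

Let $\mathcal P_n$ be the set of partitions of $[n]:=\{1,\dots,n\}$, and let $\Delta$ be the partition into singletons.
A \emph{$\Xi$-coalescent} is a family of continuous-time Markov chains, one on each $\mathcal P_n$, which start from $\Delta$, jump by merging blocks, and are consistent under restriction.
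The rate of a merger may depend only on the current number of blocks and on the numbers of blocks in the groups that merge.
Such families are parametrised by finite measures $\Xi$ on the infinite simplex \citep[Theorem 2]{S00}.
In the coalescent of \citet{K82} each pair of blocks merges at rate one and nothing else happens; we write $Q$ for its generator.

For neutral populations, whose family sizes are exchangeable and independent between generations, the limit theory is complete.
\citet{MS01} proved that every continuous-time limit is a $\Xi$-coalescent, and gave necessary and sufficient conditions for convergence in terms of moments of the family sizes.
\citet{M99} treated time-inhomogeneous models, and \citet{SW22} relaxed exchangeability.

Heritable fitness destroys the independence between generations.
Motivated by sequential Monte Carlo (SMC), \citet{KJJS20} and \citet{B21,B23} set out to build a general theory which allows for it.
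The last of these papers, which is our starting point, concerns weak convergence to Kingman's coalescent and proposes multiple-merger limits as a next step.
All three use the neutral formula for transition probabilities given the family sizes, which \citet{R23} showed can fail when fitness is inherited.
\citet{KJJS24} then proved a corrected theorem by conditioning on the types of all individuals.
It uses a clock which is restarted at each merger and depends on the current lineages, and it assumes that each merger is asymptotically binary and uniform.
They verify this for multinomial and stratified resampling, with fitnesses and mutation densities bounded above and below, and point out that such rapid mutation is restrictive in biology.

More is known for particular mechanisms.
When mutation and coalescence act on the same time scale, selection leads to the ancestral selection graph \citep{KN97} or to a coalescent structured by allelic type \citep{KDH88,BES04}.
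Fast migration collapses a given population structure to Kingman's coalescent \citep{NK02}.
\citet{T21} and \citet{F25} obtain Wright--Fisher limits in which the effective population size is determined by reproductive values.

Here we give a classification which makes no use of a specific selection mechanism.
Family sizes may depend in any way on the present and past types in the population.
Selection can thus be unbounded, rank-based, frequency-dependent or fluctuating, and the type frequencies need not obey a law of large numbers.
Theorem~\ref{thm:neutral} bounds the distance between the genealogy of $n$ individuals and a neutral genealogy by quantities involving only two lineages.
Theorem~\ref{thm:kingman} shows that two lineages also decide convergence to Kingman's coalescent, with no hypothesis on larger mergers.
Theorem~\ref{thm:xi} identifies all limits for stationary mixing populations as $\Xi$-coalescents.
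The condition on mutation in these results holds for finitely many alleles down to the sharp threshold of slow mutation, and on non-compact type spaces when the ancestral types are tight (Proposition~\ref{prop:meet}).
For mutation densities bounded above and below, Theorem~\ref{thm:rates} finds the transition probabilities which replace the neutral ones, and gives necessary and sufficient conditions for convergence.

We take from \citet{KDH88} and \citet{KJJS24} the idea of treating the types as a random environment.
Two further ingredients carry the proofs.
One is a measure-preserving exchange of ancestries between an old lineage and a newly sampled one.
The other is an inequality valid in every environment: if two lineages merge during some period with probability $\gamma$, then a sample loses two or more lineages in that period with probability $O((\gamma+1/N)^{7/6})$, where $N$ is the population size.

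Two consequences illustrate the scope of the results.
For SMC with mutation densities bounded above and below and shuffled particles, Kingman's coalescent arises if and only if no family occupies a positive fraction of the population, whatever the potentials and the resampling scheme.
For the two-allele Wright--Fisher model with mutation probability $u$, it arises under \emph{every} form of selection when $Nu\gg\log N$, and the order $\log N$ cannot be lowered.

\section{Encoding genealogies}\label{sec:encoding}

Generations have $N$ individuals each and are numbered backwards from the present, which is generation $0$.
Individual $i$ of generation $t$ has a type $X_t^{(i)}$ in a standard Borel space $E$.
For $t\geq1$ it owns $\nu_t^{(i)}$ \emph{slots}, one for each of its children, with $\sum_i\nu_t^{(i)}=N$.
A bijection $\sigma_t$ matches the individuals of generation $t-1$ to these slots, and the parent $a_t(j)$ of $j$ is the owner of $\sigma_t(j)$.
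Mutation is governed by Markov kernels $M_t$ on $E$.
Every ingredient may depend on $N$.
Let $\mathcal G_t$ be generated by $(X_s,\nu_s)_{s\geq t}$ and $(\sigma_s)_{s>t}$.
The following are assumed throughout.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} Given $\mathcal G_t$, the bijection $\sigma_t$ is uniform. Given $\mathcal G_t$ and $\sigma_t$, the types $X_{t-1}^{(j)}$ are independent with laws $M_t(X_t^{(a_t(j))},\cdot)$.
\item\label{A2} Given $(X_s)_{s\geq t}$ and $(\nu_s)_{s>t}$, the vector $\nu_t$ is independent of $(\sigma_s)_{s>t}$.
\end{enumerate}
Assumption \ref{A1} says that children are listed in random order, which an algorithm achieves by shuffling.
Assumption \ref{A2} says that selection acts on types and does not consult the pedigree.
We write $Y_t:=(X_t,\nu_t,X_{t-1})$ and $Y:=(Y_t)_{t\geq1}$.

Fix a factorisation
\begin{equation}\label{eq:factor}
M_t(x,\cdot)=\int M_t'(x,dz)\,M_t''(z,\cdot)
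\end{equation}
through a \emph{label} $z$ in a standard Borel space.
One may always take the label to be the child's type, and we do so when $E$ is finite.
On continuous spaces it is useful to have one extra label recording a regeneration, as in Section~\ref{sec:meet}.
Given all types and matchings, attach independently to each parent--child pair a label drawn from the conditional law of $z$ given their two types.
This label is assigned both to the child and to its slot.
The individuals of one generation that share a label form a \emph{class}.
Let $\omega_t$ consist of $Y_t$, the labels of the slots of generation $t$, and the labels of the individuals of generation $t-1$.
We call $\omega:=(\omega_t)_{t\geq1}$ the \emph{environment}, and write $\Prob^\omega$ and $\Prob^Y$ for the conditional laws given $\omega$ and $Y$.

\begin{prop}\label{prop:env}
\begin{enumerate}[label=$(\alph*)$]
\item Given $Y$, the pairs $(\sigma_t,\omega_t)$ are independent, and the law of the $t$th depends only on $Y_t$.
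If $M_t(x,\cdot)$ has density $m_t(x,\cdot)$ with respect to a measure not depending on $x$, then the $\Prob^Y$-probability of a matching is proportional to $\prod_j m_t(X_t^{(a_t(j))},X_{t-1}^{(j)})$.
\item Given $\omega$, each class is matched uniformly to the slots bearing its label, independently over classes and generations.
\end{enumerate}
\end{prop}

\begin{proof}
Condition on $\mathcal G_T$ and generate the later variables in the order $X_{t-1},\sigma_t,\nu_{t-1}$, for $t=T,T-1,\dots$
By \ref{A1}, the kernel generating $X_{t-1}$ depends only on $(X_t,\nu_t)$, and that generating $\sigma_t$ only on $Y_t$.
By \ref{A2}, the kernel generating $\nu_{t-1}$ involves no matching.
So no kernel takes a matching as an input, and $\sigma_1,\dots,\sigma_T$ are independent given $Y$, with these kernels as their laws.
Adding the labels preserves this independence, and Bayes' formula completes $(a)$.

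For $(b)$ it now suffices to consider one step, given $(X_t,\nu_t)$.
That step can be realised by drawing a label for each slot from $M_t'$, matching children to slots uniformly, and drawing each child's type from its label by $M_t''$.
Given both sets of labels, the matching is uniform among those that preserve labels, and it is independent of the children's types.
\end{proof}

For $s\leq t$, let $A_{s,t}:=a_t\circ\dots\circ a_{s+1}$ send an individual of generation $s$ to its ancestor in generation $t$.
Sample $n\leq N$ individuals of generation $0$ uniformly without replacement, and let $G_t\in\mathcal P_n$ group them by their ancestors in generation $t$.
All samples are taken independently of everything else.

Define a stochastic matrix $P_{s,t}$ on $\mathcal P_n$ as follows.
Assign distinct, uniformly chosen individuals of generation $s$ to the blocks of $\xi$, and merge the blocks whose individuals have the same ancestor in generation $t$.
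Then $P_{s,t}(\xi,\cdot)$ is the law of the result under $\Prob^\omega$.
This is the transition matrix of one generation of a \emph{neutral} model, whose family sizes are distributed as the numbers of descendants left in generation $s$ by the members of generation $t$.

Our hypotheses involve two functions of the environment.
The first is
\[
\gamma(s,t):=\Prob^\omega[A_{s,t}(J)=A_{s,t}(J')],
\]
where $J,J'$ are distinct uniform individuals of generation $s$.
We put $g(s,t):=\gamma(s,t)+1/N$.
Next, say that two lineages \emph{meet} in a generation if they are then in the same class.
Let $q_j(s,t)$ be the $\Prob^\omega$-probability that the lineages of $j$ and of a uniform individual, both from generation $s$, meet in none of the generations $s,\dots,t-1$.
Let $q(s,t)$ be the $\Prob^\omega$-mean of $q_j(s,t)$ when $j$ is the ancestor of a uniform individual of generation $0$.
Finally, set
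\begin{equation}\label{eq:delta}
\delta(t):=\inf_{0\leq s\leq t\leq t'}\Big\{\I{s>0}q(s,t)+q(t,t')+\sqrt{g(s,t')}+\sqrt{g(t,t')}\Big\}.
\end{equation}
Thus $\delta(t)$ is small if, around generation $t$, two lineages meet sooner than they merge.

The next two propositions are proved in Section~\ref{sec:tech}.
Here and below, $C$ denotes a finite constant depending only on the sample size and on any constants $d$ or $\varepsilon$ in the hypotheses, and $\|\cdot\|$ is the largest absolute entry of a matrix.

\begin{prop}\label{prop:swap}
Let $j=(j_1,\dots,j_k)$ be distinct individuals of generation $s$, and let $J$ be a uniform $k$-tuple of distinct individuals of that generation.
If $f:[N]^k\to[0,1]$ vanishes on tuples with a repeated entry, then
\[
\E^\omega f(A_{s,t}(j))\leq\E^\omega f(A_{s,t}(J))+\sum_{l=1}^kq_{j_l}(s,t)+C\sqrt{g(s,t)}.
\]
\end{prop}

\begin{prop}\label{prop:binary}
For all $s\leq t$, we have $\|P_{s,t}-I-\gamma(s,t)Q\|\leq C\,g(s,t)^{7/6}$.
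\end{prop}

\section{The convergence theorems}

We begin with the comparison to a neutral model, which needs nothing beyond \ref{A1} and \ref{A2}.

\begin{theorem}\label{thm:neutral}
Let $0=t_0\leq t_1\leq\dots\leq t_m$ be generations, possibly depending on $\omega$.
Under $\Prob^\omega$, the law of $(G_{t_1},\dots,G_{t_m})$ is within total variation distance
\[
C\sum_{l=1}^{m-1}\delta(t_l)
\]
of the law of the Markov chain started from $\Delta$ with transition matrices $P_{t_0,t_1},\dots,P_{t_{m-1},t_m}$.
The constant depends only on $n$.
\end{theorem}

\begin{proof}
We first show that, for $s\leq t\leq t'$,
\begin{equation}\label{eq:window}
\gamma(0,t')-\gamma(0,t)\leq C\Big(\I{s>0}q(s,t)+\sqrt{g(s,t')}\Big).
\end{equation}
For $s=0$ this is immediate.
Otherwise, sample two individuals from generation $0$.
When their ancestors in generation $s$ are distinct, apply Proposition~\ref{prop:swap} to these ancestors with
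\[
f(i,i')=\I{i\neq i'}\Prob^\omega[A_{t,t'}(i)=A_{t,t'}(i')].
\]
Since $\E^\omega f(A_{s,t}(J))\leq\gamma(s,t')$, averaging over the ancestors gives \eqref{eq:window}.

Now let $t=t_l$ and $t'\geq t$.
Condition on the sampled lineages up to generation $t$, where they occupy distinct individuals $j=(j_1,\dots,j_k)$.
By Proposition~\ref{prop:env}, this does not affect the matchings $\sigma_r$ with $r>t$.
Let $\pi(j)$ be the probability that $A_{t,t'}(j)$ has a repeated entry.
By Proposition~\ref{prop:swap}, the total variation distance between $A_{t,t'}(j)$ and $A_{t,t'}(J)$ is at most
\begin{equation}\label{eq:onecut}
\pi(j)+\sum_{i=1}^kq_{j_i}(t,t')+C\sqrt{g(t,t')}.
\end{equation}
If $t'\leq t_{l+1}$, applying the independent map $A_{t',t_{l+1}}$ shows that \eqref{eq:onecut} also bounds the distance between the conditional law of $G_{t_{l+1}}$ and $P_{t_l,t_{l+1}}(G_{t_l},\cdot)$.
If $t'>t_{l+1}$ the same is true, because these two laws give the complement of $\{G_{t_l}\}$ mass at most $\pi(j)$ and $n^2g(t,t')$ respectively.

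The mean of $\pi(j)$ is at most $n^2(\gamma(0,t')-\gamma(0,t))$, and that of the sum in \eqref{eq:onecut} is at most $nq(t,t')$.
Using \eqref{eq:window} and optimising over $s$ and $t'$, the expected error in this transition is at most $C\delta(t_l)$.
The first transition is exact.
Coupling the two processes one transition at a time completes the proof.
\end{proof}

\begin{theorem}\label{thm:kingman}
Let $\tau_N:[0,\infty)\to\mathbb N_0$ be non-decreasing, right-continuous and determined by $\omega$.
Suppose that, for each $x>0$,
\begin{equation}\label{eq:kinghyp}
\gamma(0,\tau_N(x))\to1-e^{-x}\quad\text{and}\quad\delta(\tau_N(x))\to0\quad\text{in probability}.
\end{equation}
Then, for every $n$, the process $(G_{\tau_N(x)})_{x\geq0}$ converges weakly to Kingman's coalescent in the Skorokhod $J_1$ topology.
In particular this holds for the \emph{pair clock}
\begin{equation}\label{eq:clock}
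\tau_N(x):=\min\{t:\gamma(0,t)>1-e^{-x}\},
\end{equation}
provided it is almost surely finite and $\max_{t\leq\tau_N(x)}\delta(t)\to0$ in probability for each $x$.
\end{theorem}

\begin{proof}
Fix $h\in(0,1)$ and $m\in\mathbb N$, and put $t_0=0$ and $t_l=\tau_N(lh)$ for $1\leq l\leq m$.
Theorem~\ref{thm:neutral} with $n=2$ gives
\[
1-\gamma(0,t_l)-\prod_{i=1}^l\big(1-\gamma(t_{i-1},t_i)\big)\to0,
\]
so $\gamma(t_{l-1},t_l)\to1-e^{-h}$ in probability.
By Proposition~\ref{prop:binary}, $\|P_{t_{l-1},t_l}-e^{hQ}\|\leq Ch^{7/6}+o_{\Prob}(1)$.
A second use of Theorem~\ref{thm:neutral} shows that the $\Prob^\omega$-law of $(G_{t_1},\dots,G_{t_m})$ is within $Cmh^{7/6}+o_{\Prob}(1)$ of the law of Kingman's coalescent at times $h,\dots,mh$.
Letting $h\to0$ through powers of two, with $mh$ fixed, proves convergence of the finite-dimensional distributions at positive dyadic times.

Let $D_{ij}$ be the rescaled time at which $i$ and $j$ merge.
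The event $\{D_{ij}\leq x\}$ is determined by the partition at time $x$, so the matrix $(D_{ij})$ converges in law.
Such a matrix has at most $n-1$ distinct off-diagonal entries, and in the limit it almost surely has exactly $n-1$, all positive and finite.
Any coalescence matrix sufficiently close to one of this kind describes the same sequence of partitions, with nearby jump times.
The map from matrices to paths is therefore almost surely $J_1$-continuous at the limit, and weak convergence follows.

Finally, \eqref{eq:window} implies $\gamma(0,t+1)-\gamma(0,t)\leq C\delta(t)$; the choice $t'=t$ in \eqref{eq:delta} is harmless since $q(t,t)=1$.
So the overshoot in \eqref{eq:clock} vanishes under the stated condition, and \eqref{eq:kinghyp} holds.
\end{proof}

Call the population \emph{stationary} if $(Y_t)$ is a stationary sequence and the kernels in \eqref{eq:factor} do not depend on $t$.
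Let $\alpha_N(L)$ be the supremum of $|\Prob[B\cap B']-\Prob[B]\Prob[B']|$ over $t$ and over events $B\in\sigma(Y_r:r\leq t)$ and $B'\in\sigma(Y_r:r\geq t+L)$.
For a deterministic time scale $T_N\to\infty$, consider the following conditions.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} For each $h>0$, $\sup_t\E\,q(t,t+\fl{hT_N})\to0$.
\item\label{B2} $\lim_{h\to0}\limsup_{N\to\infty}\E\,\gamma(0,\fl{hT_N})=0$.
\item\label{B3} For each $h>0$, $\alpha_N(\fl{hT_N})\to0$.
\end{enumerate}
Condition \ref{B2} only excludes instantaneous mergers, and is necessary for a $\Xi$-coalescent limit.
Condition \ref{B3} replaces independence between generations.
Without it the environment may vary on the scale $T_N$, and Theorem~\ref{thm:neutral} is the appropriate description.

\begin{theorem}\label{thm:xi}
Let the population be stationary and satisfy \textup{\ref{B1}--\ref{B3}}.
Every sequence of population sizes tending to infinity has a subsequence along which, for all $n$, the finite-dimensional distributions of $(G_{\fl{xT_N}})_{x\geq0}$ converge to those of a single $\Xi$-coalescent, possibly the one with no mergers.
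\end{theorem}

\begin{proof}
Put $L=\fl{hT_N}$, and write $e_N(h)$ for any bound with $\lim_{h\to0}\limsup_Ne_N(h)=0$.
By Proposition~\ref{prop:env}, the sequence $(\omega_t)$ is stationary.
Take $s=\max(t-L,0)$ and $t'=t+L$ in \eqref{eq:delta} and \eqref{eq:window}.
Conditions \ref{B1} and \ref{B2}, with Jensen's inequality, give $\sup_t\E\delta(t)\to0$ and
\begin{equation}\label{eq:equi}
\sup_t\max_{l\leq L}\E\|P_{0,t+l}-P_{0,t}\|\leq n^2\sup_t\E[\gamma(0,t+L)-\gamma(0,t)]\leq e_N(h).
\end{equation}
Hence the functions $x\mapsto\E P_{0,\fl{xT_N}}$ are asymptotically equicontinuous.
Along a subsequence they converge locally uniformly, for every $n$, to continuous functions $S^n$ with $S^n(0)=I$.

Fix $0=x_0<\dots<x_m$ and partitions $\xi_0=\Delta,\xi_1,\dots,\xi_m$, and put $t_l=\fl{x_lT_N}$.
By Theorem~\ref{thm:neutral}, \eqref{eq:equi} and stationarity, for small $h$,
\[
\Big|\Prob[G_{t_l}=\xi_l\text{ for all }l]-\E\prod_{l=1}^mP_{t_{l-1},t_l-L}(\xi_{l-1},\xi_l)\Big|\leq e_N(h).
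\]
Given $Y$ the factors are independent, and the conditional mean of the $l$th depends only on $(Y_r:t_{l-1}<r\leq t_l-L)$.
These ranges are separated by $L$ generations, so the expectation factorises up to an error $4m\alpha_N(L)$.
Using \eqref{eq:equi} again and letting $h\to0$,
\[
\Prob[G_{t_l}=\xi_l\text{ for all }l]\to\prod_{l=1}^mS^n(x_l-x_{l-1})(\xi_{l-1},\xi_l).
\]
With $m=2$, summing over $\xi_1$ gives the Chapman--Kolmogorov equation for the row $\Delta$.
The row $\xi$ of $S^n$ is the row $\Delta$ of $S^{|\xi|}$ applied to the blocks of $\xi$, so the equation holds for every row.
Thus $S^n$ is a continuous Markov semigroup.
It inherits exchangeability and consistency from uniform sampling, so the limit is a $\Xi$-coalescent.
\end{proof}

As in the proof of Theorem~\ref{thm:kingman}, the matrix of pairwise merger times converges too.
For a non-trivial limit, the height and total length of the tree therefore converge in law.
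The following result, proved in Section~\ref{sec:meet}, verifies \ref{B1}.

\begin{prop}\label{prop:meet}
Let $T_N\to\infty$. In each of the following cases there is a factorisation \eqref{eq:factor} for which \textup{\ref{B1}} holds.
\begin{enumerate}[label=$(\alph*)$]
\item There are $d$ types, with $d$ fixed, all entries of all $M_t$ are at least $u_N\geq1/N$, and $u_NT_N\to\infty$.
\item Each $M_t$ has a density with respect to a probability measure $\mu_t$, and for a fixed $\varepsilon\in(0,1)$,
\begin{equation}\label{eq:mix}
\varepsilon\leq m_t(x,x')\leq\varepsilon^{-1}\quad\text{for all }t,x,x'.
\end{equation}
\item $E=\mathbb R^d$, and the $M_t$ have Lebesgue densities bounded above and away from zero on each compact subset of $E^2$, uniformly in $t$ and $N$.
Moreover, the type of the generation-$t$ ancestor of a uniform individual of generation $s$ is tight over $N$ and $s\leq t$.
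\end{enumerate}
\end{prop}

\begin{rmk}
The threshold $u_NT_N\to\infty$ in $(a)$ is sharp.
Take two alleles, each mutating to the other with probability $1/N$.
Let each child independently choose an allele uniformly from those present in the previous generation, and then a uniform carrier as its parent.
Whenever both alleles are present, the next generation has independent uniform types, so in equilibrium \ref{B2} and \ref{B3} hold with $T_N=N$.
In the limit each lineage changes allele at rate $1$, and two lineages with the same allele merge at rate $2$.
The merger time of a pair has density $1$ at the origin and mean $5/4$.
It is not exponential, so the limit is not a $\Xi$-coalescent.
\end{rmk}

In the next application even the time scale need not be known in advance.
The proof is in Section~\ref{sec:meet}.

\begin{cor}\label{cor:wf}
Consider two alleles, with all entries of all $M_t$ at least $u_N$.
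Let the children choose parents in generation $t$ independently, with probabilities $p_t^{(i)}$ which are equal for carriers of the same allele and are otherwise arbitrary functions of $t$, $N$ and $(X_s)_{s\geq t}$.
If $Nu_N/\log N\to\infty$, then the genealogy on the clock \eqref{eq:clock} converges weakly to Kingman's coalescent.
The conclusion can fail when $Nu_N=\frac12\log N$.
\end{cor}

Under \eqref{eq:mix}, the genealogy can be described one generation at a time.
Write $(\nu)_b$ for the falling factorial and $\kappa:=\varepsilon^{-4}$.
Let $w_t(i)$ be the $\Prob^Y$-probability that a uniform individual of generation $0$ descends from individual $i$ of generation $t$.
Define $\beta_t^{(i)}$ by $w_t(i)=\nu_t^{(i)}\beta_t^{(i)}/N$, with $\beta_t^{(i)}=1$ if $i$ has no children.
By Lemma~\ref{lem:match} below, $\kappa^{-1}\leq\beta_t^{(i)}\leq\kappa$.
Put
\[
c(t):=\frac1{(N)_2}\sum_i(\nu_t^{(i)})_2,\qquad
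\tilde c(t):=\frac1{(N)_2}\sum_i(\nu_t^{(i)})_2(\beta_t^{(i)})^2,
\]
\[
\Phi_t(b_1,\dots,b_r):=\frac1{N^{b_1+\dots+b_r}}\sum_{\substack{i_1,\dots,i_r\\\text{distinct}}}\ \prod_{l=1}^r(\nu_t^{(i_l)})_{b_l}(\beta_t^{(i_l)})^{b_l}.
\]
Define a stochastic matrix $\tilde p(t)$ on $\mathcal P_n$ by making $\tilde p_{\xi\eta}(t)$ proportional to $\Phi_t(b_1,\dots,b_r)$ when the blocks of $\eta$ are unions of $b_1,\dots,b_r$ blocks of $\xi$, and zero otherwise.
When $\beta\equiv1$ this is the neutral formula used by \citet{B23}.
Weighting parents by their long-term contributions is an established way to predict inbreeding under selection \citep{WT90}.

\begin{theorem}\label{thm:rates}
Assume \eqref{eq:mix}, and put $\rho:=1-\kappa^{-n}$.
\begin{enumerate}[label=$(\alph*)$]
\item Under $\Prob^Y$, the law of $(G_t)_{t\leq T}$ is within total variation distance
\[
C\Big(\frac1N+\sum_{1\leq s<t\leq T}\rho^{t-s}c(s)c(t)\Big)
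\]
of the law of the Markov chain started from $\Delta$ with transition matrices $\tilde p(t)$.
\item Let $\tilde\tau_N(x):=\min\{t:\sum_{r\leq t}\tilde c(r)>x\}$ be almost surely finite.
Then $(G_{\tilde\tau_N(x)})_{x\geq0}$ converges weakly in the $J_1$ topology to Kingman's coalescent for all $n$ if and only if, for each $x$,
\begin{equation}\label{eq:nobig}
\max_{t\leq\tilde\tau_N(x)}\ \max_i\ \nu_t^{(i)}/N\to0\quad\text{in probability}.
\end{equation}
\item Let the population be stationary, with $T_N:=1/\E c(1)$ finite and tending to infinity. Assume \textup{\ref{B3}} and
\begin{equation}\label{eq:nocluster}
\lim_{h\to0}\limsup_{N\to\infty}\ T_N\sum_{1\leq l\leq hT_N}\E[c(1)c(1+l)]=0.
\end{equation}
For $b=(b_1,\dots,b_r)$ with all $b_l\geq2$, the limit $\phi_N(b):=T_N\lim_{t\to\infty}\E\Phi_t(b)$ exists.
The finite-dimensional distributions of $(G_{\fl{xT_N}})_{x\geq0}$ converge for all $n$ if and only if $\phi(b):=\lim_N\phi_N(b)$ exists for all such $b$.
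The limit is then the $\Xi$-coalescent in which $b_1+\dots+b_r$ blocks merge into specified groups of sizes $b_1,\dots,b_r$ at rate $\phi(b)$.
\end{enumerate}
\end{theorem}

\begin{rmk}
For independent neutral generations, \ref{B3} and \eqref{eq:nocluster} are automatic, and $(c)$ is the continuous-time criterion of \citet{MS01}.
The third-moment condition of \citet[Theorem 1]{B23} makes $\sum_tc(t)^2$ vanish over any period in which $\sum_tc(t)$ is bounded, as recalled in their Section 4.2, and so it implies \eqref{eq:nobig}.
Under \eqref{eq:mix}, their conclusion therefore holds with $\tilde c$ in place of $c$.
For stratified and systematic resampling, $\nu_t^{(i)}/N$ exceeds the normalised weight of $i$ by at most $2/N$, so \eqref{eq:nobig} holds whenever the weights vanish uniformly.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
Work under $\Prob^Y$.
By Lemma~\ref{lem:match}$(a)$, the slots of $k$ distinct children have a law within a factor $\kappa^k$ of uniform sampling without replacement.
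Hence, given the lineages up to generation $t-1$, a specified pair merges at step $t$ with probability between $\kappa^{-2}c(t)$ and $\kappa^2c(t)$.
There are at most $n-1$ mergers, so
\begin{equation}\label{eq:totalc}
\sum_tc(t)\,\Prob^Y[|G_{t-1}|\geq2]\leq\kappa^2(n-1).
\end{equation}

$(a)$ Let $\lambda_t$ be the conditional law, given $G_0,\dots,G_t$, of the tuple of ancestors in generation $t$ of the blocks of $G_t$.
Let $d_t$ be its total variation distance from $w_t^{\otimes|G_t|}$, so that $d_0\leq C/N$.
Put $B(j,v):=\Prob^Y[\sigma_t(j)=v]$ and $k:=|G_{t-1}|$.
Slots with the same owner are interchangeable, so $w_{t-1}B$ gives mass $\beta_t^{(i)}/N$ to each slot of $i$.

By Lemma~\ref{lem:match}$(b)$, the conditional probability that the lineages take distinct slots $v=(v_1,\dots,v_k)$, with owners $i_1,\dots,i_k$, is
\begin{equation}\label{eq:slots}
\big(1+O(N^{-1})\big)\,\lambda_{t-1}B^{\otimes k}(v)=N^{-k}\Big(\prod_{l=1}^k\beta_t^{(i_l)}+O(d_{t-1}+N^{-1})\Big),
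\end{equation}
where we used $B\leq\kappa/N$.
At most $Cc(t)N^k$ of these tuples produce a merger, and the normalising constant in $\tilde p(t)$ is $1+O(N^{-1})$.
The conditional law of $G_t$ is therefore within
\begin{equation}\label{eq:onestep}
Cc(t)(d_{t-1}+N^{-1})\I{|G_{t-1}|\geq2}
\end{equation}
of $\tilde p_{G_{t-1},\cdot}(t)$.

Since $B\geq1/(\kappa N)$, the kernel $B^{\otimes k}$ contracts total variation by the factor $\rho$.
By the left side of \eqref{eq:slots}, the law of the parents is within $\rho d_{t-1}+C/N$ of $w_t^{\otimes k}$.
Conditioning on the absence of a merger moves this law by at most $Cc(t)$.
Consequently
\[
d_t\leq\rho d_{t-1}+C/N+Cc(t)+\I{G_t\neq G_{t-1}}.
\]
Iterate this bound, insert it into \eqref{eq:onestep}, take expectations and sum over $t$.
Using \eqref{eq:totalc} and $\Prob^Y[G_s\neq G_{s-1}]\leq Cc(s)$ gives $(a)$.

$(b)$ Assume \eqref{eq:nobig}.
As $c(t)\leq\max_i\nu_t^{(i)}/N$, we have $c^*:=\max_{t\leq\tilde\tau_N(x)}c(t)\to0$ in probability, while $\sum_{t\leq\tilde\tau_N(x)}c(t)\leq C(x+1)$.
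The bound in $(a)$ thus vanishes for $T=\tilde\tau_N(x)$.
Because $(\nu)_3\leq((\nu)_2)^{3/2}$, the probability under $\tilde p(t)$ of losing two or more blocks is $O(c(t)^{3/2})$.
A specified pair merges with probability $\tilde c(t)(1+O(N^{-1}))$.
Hence
\[
\|\tilde p(t)-e^{\tilde c(t)Q}\|\leq Cc(t)\big(c(t)^{1/2}+N^{-1}\big).
\]
Summing over $t$, the genealogy up to $\tilde\tau_N(x)$ is within $o_\Prob(1)$ in total variation of Kingman's coalescent observed at the times $\sum_{r\leq t}\tilde c(r)$.
These times have mesh at most $\kappa^2c^*$.
The finite-dimensional distributions converge, and weak convergence follows as in Theorem~\ref{thm:kingman}.

Conversely, suppose that \eqref{eq:nobig} fails.
Since $c(t)\geq(\max_i\nu_t^{(i)}-1)^2/N^2$, there are $x$ and $\eta\in(0,\kappa^{-2}/6)$ such that, along a subsequence and with probability at least $\eta$, some $t\leq\tilde\tau_N(x)$ has $c(t)\geq\eta$.
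Let $t^*$ be the first such $t$, and follow three lineages.
Before $t^*$ their merger probability at step $t$ is at most $3\kappa^2c(t)\leq1/2$, and $\sum_{t<t^*}c(t)\leq\kappa^2x$.
They stay distinct up to $t^*-1$ with probability at least $e^{-6\kappa^4x}$.
Generation $t^*$ contains a family of size at least $\eta N$, so all three then merge with probability at least $(\eta/2\kappa)^3$ for large $N$.
This rules out convergence to Kingman's coalescent.

$(c)$ For $t\geq l\geq1$, define $\beta_t$ afresh by starting from a uniform individual of generation $t-l$.
By the contraction used in $(a)$, this changes $\beta_t$ by at most $C\rho^l$, and hence $\Phi_t(b)$ by at most $C\rho^lc(t)$.
Stationarity gives $|\E\Phi_t(b)-\E\Phi_l(b)|\leq C\rho^l/T_N$.
So $\phi_N(b)$ exists, and $|\E\Phi_l(b)-\phi_N(b)/T_N|\leq C\rho^l/T_N$.

Let $n=b_1+\dots+b_r$, let $\xi\in\mathcal P_n$ have blocks of sizes $b_1,\dots,b_r$, and put $L=\fl{hT_N}$.
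For the chain in $(a)$, separating the paths with one jump from those with more shows that the probability of being in $\xi$ at time $L$ is
\[
\big(1+O(N^{-1})\big)\sum_{t\leq L}\Phi_t(b)+O\Big(\sum_{s<t\leq L}c(s)c(t)\Big).
\]
Taking expectations and using $(a)$ and \eqref{eq:nocluster},
\begin{equation}\label{eq:identify}
\lim_{h\to0}\limsup_{N\to\infty}\big|h^{-1}\Prob[G_{\fl{hT_N}}=\xi]-\phi_N(b)\big|=0.
\end{equation}
Condition \ref{B1} holds by Proposition~\ref{prop:meet}$(b)$, and \ref{B2} holds since $\E\gamma(0,L)\leq\kappa^2h$.
So Theorem~\ref{thm:xi} applies.
By \eqref{eq:identify}, along any subsequence with a $\Xi$-coalescent limit, $\phi_N(b)$ converges to the corresponding merger rate.
These rates determine the coalescent, because consistency expresses the rate of a merger leaving $k+1$ blocks untouched in terms of rates of mergers leaving at most $k$ untouched.
Thus all subsequential limits coincide if and only if every $\phi_N(b)$ converges.
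\end{proof}

\section{Technical results}\label{sec:tech}

In the first two subsections we fix $\omega$ and $s\leq t$, drop $\omega$ from the notation, and write $g=g(s,t)$.
For $s\leq r\leq t$, let $W_r(i)$ be the fraction of generation $s$ descended from individual $i$ of generation $r$.
Both $\max_iW_r(i)$ and $\sum_iW_r(i)^2$ are non-decreasing in $r$, and
\begin{equation}\label{eq:F}
F:=\sum_iW_t(i)^2\quad\text{satisfies}\quad\E F\leq g.
\end{equation}

\subsection{Exchanging lineages}

\begin{proof}[Proof of Proposition~\ref{prop:swap}]
Let $\mathcal B$ be the event that some $J_l$ has the same ancestor in generation $t$ as another entry of $(j,J)$.
For any fixed $i$,
\[
\Prob[A_{s,t}(J_l)=A_{s,t}(i)]=\E\,W_t(A_{s,t}(i))\leq\E\sqrt F\leq\sqrt g.
\]
Two entries of $J$ share an ancestor with probability at most $g$, so $\Prob[\mathcal B]\leq C\sqrt g$.

We replace the entries of $j$ one at a time.
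Put $j^l:=(J_1,\dots,J_l,j_{l+1},\dots,j_k)$.
Let $\mathcal M_l$ be the event that the lineages of $j_l$ and $J_l$ meet in some generation $r\in[s,t-1]$, so that $\Prob[\mathcal M_l^c]=q_{j_l}(s,t)$.
On $\mathcal M_l$, take the first such $r$, and exchange the slots which $\sigma_{r+1}$ assigns to the two ancestors in generation $r$.
Off $\mathcal M_l$, change nothing.

The event that the first meeting is at $r$, and the two ancestors concerned, are determined by $J$ and $\sigma_{s+1},\dots,\sigma_r$.
Those ancestors lie in the same class.
By Proposition~\ref{prop:env}$(b)$, the exchange therefore preserves the joint law of $J$ and the matchings.

Suppose that $\mathcal M_l\setminus\mathcal B$ occurs and $f(A_{s,t}(j^{l-1}))>0$.
Then the $k+1$ lineages of $j^{l-1}$ and $J_l$ are distinct up to generation $t$.
The exchange gives $J_l$ the former ancestor of $j_l$ and leaves the other $k-1$ lineages unchanged.
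So the new value of $A_{s,t}(j^l)$ is the old value of $A_{s,t}(j^{l-1})$, and
\[
\E f(A_{s,t}(j^{l-1}))\leq\E f(A_{s,t}(j^l))+q_{j_l}(s,t)+\Prob[\mathcal B].
\]
Summing over $l$ proves the claim.
\end{proof}

\subsection{Bounds on multiple mergers}

We bound $\E F^2$ by means of two martingales, one running towards the past and one towards the present.
Write $\langle W,\chi\rangle:=\sum_iW(i)\chi(i)$.

\begin{lemma}\label{lem:var}
For $s\leq r\leq t$ and any fixed $\chi:[N]\to[-1,1]$, we have $\Var\langle W_r,\chi\rangle\leq3g^{1/3}$.
\end{lemma}

\begin{proof}
For $s\leq l\leq r$ put $\chi_l(i):=\E\chi(A_{l,r}(i))$, and for $l<r$ put $V_l(i):=\Var\chi_{l+1}(a_{l+1}(i))$.
Since
\[
\langle W_{l+1},\chi_{l+1}\rangle=\sum_iW_l(i)\,\chi_{l+1}(a_{l+1}(i)),
\]
the sequence $\langle W_l,\chi_l\rangle$ is a martingale with a deterministic start and final value $\langle W_r,\chi\rangle$.
If $\pi$ is a uniform permutation of $m\geq2$ points, then \citep{H51}
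\[
\Var\sum_ix_iy_{\pi(i)}=\frac1{m-1}\sum_i(x_i-\bar x)^2\sum_i(y_i-\bar y)^2\leq2\sum_ix_i^2\Var y_{\pi(i)}.
\]
Apply this in each class, noting that singleton classes contribute nothing.
The increment from $l$ to $l+1$ has conditional variance at most
\begin{equation}\label{eq:incr}
2\sum_iW_l(i)^2V_l(i)\leq2\max_iW_l(i)\,\langle W_l,V_l\rangle.
\end{equation}
For a uniform individual $J$ of generation $s$, the sequence $\chi_l(A_{s,l}(J))$ is also a martingale.
It is bounded by one, and its increments have variances $\E\langle W_l,V_l\rangle$.
Therefore $\sum_l\E\langle W_l,V_l\rangle\leq1$.

Stop the first martingale when $\max_iW_l(i)$ first exceeds $g^{1/3}$.
By \eqref{eq:incr}, the stopped martingale has variance at most $2g^{1/3}$.
By \eqref{eq:F}, stopping occurs with probability at most $\Prob[F>g^{2/3}]\leq g^{1/3}$, and on that event the remaining conditional variance is at most one.
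\end{proof}

\begin{lemma}\label{lem:F}
There is an absolute constant $C$ such that $\E F^2\leq Cg^{4/3}$.
\end{lemma}

\begin{proof}
Give the individuals of generation $t$ independent uniform signs $\zeta_t(i)$, and let their descendants inherit them: $\zeta_r:=\zeta_t\circ A_{r,t}$.
The variable $U:=\langle W_r,\zeta_r\rangle$ does not depend on $r\in[s,t]$.
Given the matchings its second moment is $F$, so $\E U^2\leq g$ and $\E F^2\leq\E U^4$.

Let $\mathcal H_r:=\sigma(\zeta_t,\sigma_{r+1},\dots,\sigma_t)$ for $s\leq r\leq t$, and let $\mathcal H_{t+1}$ be trivial.
These $\sigma$-algebras increase as $r$ decreases.
Put $U_r:=\E[U\mid\mathcal H_r]$, so that $U_{t+1}=0$ and $U_s=U$.
As $W_r$ is independent of $\mathcal H_r$, we have $U_r=\langle\bar W_r,\zeta_r\rangle$, where $\bar W_r:=\E W_r$.
By Jensen's inequality and \eqref{eq:F},
\begin{equation}\label{eq:wbar}
\sum_i\bar W_r(i)^2\leq g.
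\end{equation}
Let $D_r:=U_r-U_{r+1}$ and $v_r:=\E[D_r^2\mid\mathcal H_{r+1}]$, so that $\sum_r\E v_r\leq g$.
For $r<t$, Lemma~\ref{lem:var} with $\chi=\zeta_{r+1}$ gives
\[
\E\Big[\sum_{l\leq r}v_l\Bigm|\mathcal H_{r+1}\Big]=\Var(U\mid\mathcal H_{r+1})\leq3g^{1/3}.
\]
For $r=t$ the same bound holds because $g\leq2$.
Since $v_r$ is $\mathcal H_{r+1}$-measurable,
\begin{equation}\label{eq:energy}
\E\Big(\sum_rv_r\Big)^2\leq2\sum_r\E\Big[v_r\sum_{l\leq r}v_l\Big]\leq6g^{4/3}.
\end{equation}

We next show that
\begin{equation}\label{eq:fourth}
\E[D_r^4\mid\mathcal H_{r+1}]\leq44\,g\,v_r.
\end{equation}
For $r=t$, the increment is a weighted sum of independent signs, with fourth moment at most $3v_t^2\leq3gv_t$.
For $r<t$, condition on $\mathcal H_{r+1}$, which fixes the signs of the slots.
Then $D_r$ is a sum of independent centred contributions from the classes of generation $r$.
Consider a class with $m\geq2$ members, in which $k\leq m/2$ slots carry the rarer sign.
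Let $\psi$ be the variance of $\bar W_r$ at a uniform member of the class.
Up to sign, the contribution is twice the centred sum of $k$ values of $\bar W_r$ sampled from the class without replacement.
Its variance is $4k\psi(m-k)/(m-1)$, which lies between $2k\psi$ and $4k\psi$.

Sampling with replacement can only increase the mean of a convex function of the sum \citep[Theorem 4]{H63}.
By \eqref{eq:wbar}, each centred value has square at most $g$, and the numbers $k\psi$ sum to at most $g$ over the classes.
The fourth moment of the contribution is thus at most $16(gk\psi+3k^2\psi^2)\leq64gk\psi$, which is at most $32g$ times its variance.
Also $v_r\leq4g$.
Independence of the classes now bounds the left side of \eqref{eq:fourth} by $32gv_r+3v_r^2\leq44gv_r$.

Rosenthal's inequality for martingales \citep[Theorem 2.12]{HH80} states that
\[
\E U^4\leq C\Big\{\E\Big(\sum_rv_r\Big)^2+\sum_r\E D_r^4\Big\}.
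\]
By \eqref{eq:energy} and \eqref{eq:fourth}, the right side is at most $C(g^{4/3}+g^2)\leq Cg^{4/3}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:binary}]
If the sample loses at least two lineages, then either three of its members share an ancestor, or each of two disjoint pairs does.
Given the matchings, these events have probabilities at most $C\sum_iW_t(i)^3\leq CF^{3/2}$ and $CF^2\leq CF^{3/2}$.
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:F},
\[
\E F^{3/2}\leq(\E F)^{1/2}(\E F^2)^{1/2}\leq Cg^{7/6}.
\]
A specified pair merges with probability $\gamma(s,t)$, so it is the only merger with probability $\gamma(s,t)+O(g^{7/6})$.
This accounts for the off-diagonal entries of $P_{s,t}$, and the diagonal follows since rows sum to one.
\end{proof}

\subsection{Meeting times}\label{sec:meet}

Suppose first that there are $d$ types, and that labels are types.
Let $N_t(y)$ be the number of individuals of type $y$ in generation $t$.
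Let $N_t(x,y)$ be the number of individuals of type $y$ in generation $t-1$ whose parent has type $x$.
Under $\Prob^\omega$, the type of a lineage is a Markov chain with transition probabilities $R_t(y,x):=N_t(x,y)/N_{t-1}(y)$.
Define
\[
\theta_t:=\min_{y,y'}\sum_x\min\{R_t(y,x),R_t(y',x)\}\in[0,1],\qquad\Theta(s,t):=\sum_{s<r\leq t}\theta_r,
\]
where $y,y'$ range over the types present in generation $t-1$.
If $x^*$ is a type owning the largest number of slots in generation $t$, then
\begin{equation}\label{eq:theta}
\theta_t\geq\min_yN_t(x^*,y)/N_{t-1}(y).
\end{equation}

\begin{lemma}\label{lem:meet}
With $d$ types, $q_j(s,t)\leq Ce^{-\Theta(s,t)/C}$ for all $j$ and $s\leq t$.
\end{lemma}

\begin{proof}
Different classes are matched independently, so until they meet, the types of two lineages move as independent copies of the chain above.
Each step of that chain contracts total variation by the factor $1-\theta_r$.
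After a stretch on which the $\theta_r$ sum to at least one, the laws $p,p'$ of two copies with any starting points satisfy $\sum_x\min(p_x,p'_x)\geq1/2$.
Independent copies then agree with probability $\sum_xp_xp'_x\geq1/(4d)$.
The steps $s+1,\dots,t-1$ contain at least $\fl{(\Theta(s,t)-1)/2}$ disjoint stretches of this kind.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:meet}]
$(a)$ Condition on $\mathcal G_t$.
From the slots owned by individuals of type $x^*$, choose $d$ disjoint groups of size $m=\fl{N/d^2}$, one for each type $y$.
The numbers of children of type $y$ in group $y$ are independent, and each dominates a binomial variable with parameters $m$ and $u_N$.
For large $N$ we have $mu_N\geq1/(2d^2)$.
By the Paley--Zygmund inequality, all $d$ numbers are at least $mu_N/2$ with probability at least $1/C$.
So \eqref{eq:theta} gives $\Prob[\theta_t\geq u_N/C\mid\mathcal G_t]\geq1/C$.
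As $\theta_r$ is $\mathcal G_t$-measurable for $r>t$, the sum $\Theta(t,t+L)$ stochastically dominates $u_N/C$ times a binomial variable with parameters $L$ and $1/C$.
For $L=\fl{hT_N}$ this tends to infinity in probability, and Lemma~\ref{lem:meet} gives \ref{B1}.

$(b)$ We use the splitting of \citet{N78}.
With probability $\varepsilon$, use a special label $\ast$ and draw the child's type from $\mu_t$.
Otherwise draw it from the residual kernel and use the type itself as the label.
Given all types and matchings, each child has the label $\ast$ independently, with probability $\varepsilon/m_t\geq\varepsilon^2$.
Two lineages meet if they coincide or both carry $\ast$.
Hence $\E q(t,t+L)\leq(1-\varepsilon^4)^L$.

$(c)$ Let $e(x)$ be the smaller of $1$ and the infimum of $m_t(y,y')$ over $t$, $N$ and $|y|,|y'|\leq|x|$.
Then $m_t(x,x')\geq e(x)e(x')$, so $e$ is integrable, and we give the label $\ast$ to this product component.
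Given the types and matchings, a child has this label with probability $e(x)e(x')/m_t(x,x')$.
This is at least some $\varepsilon_K>0$ when its type $x'$ and its parent's type $x$ lie in a compact set $K$.
Choose $K$ so that each ancestral type lies outside it with probability at most $\eta$.
By Markov's inequality, with probability at least $1-8\eta$, both lineages and their parents have types in $K$ in at least half of $L$ given generations.
Thus $\E q(t,t+L)\leq8\eta+(1-\varepsilon_K^2)^{L/2}$, which gives \ref{B1}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wf}]
Write $u=u_N$.
Given only the types in all generations, children choose their parents independently, and a child of type $y$ chooses $i$ with probability proportional to $p_t^{(i)}M_t(X_t^{(i)},y)$.
This probability is at least $up_t^{(i)}$, so two lineages merge in each generation with probability at least $u^2/N\geq N^{-3}$.
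Hence $\E[1-\gamma(0,t)]\leq(1-N^{-3})^t$.
The pair clock is therefore finite, and $\Prob[\tau_N(x)\leq N^4]\to1$.

Let $n_t:=\min_yN_t(y)$.
Chernoff bounds show that, with probability tending to one, for all $t\leq N^5$ and all $i$ and $y$,
\begin{equation}\label{eq:good}
N_t(x^*,y)\geq uN/4\quad\text{and}\quad\nu_t^{(i,y)}\leq6N_{t-1}(y)/n_t+12\log N,
\end{equation}
where $\nu_t^{(i,y)}$ counts the children of $i$ of type $y$.
Indeed, the first count dominates a binomial variable with mean at least $uN/2\gg\log N$.
Given the earlier types and the numbers $N_t(\cdot,\cdot)$, the second is binomial with mean at most $N_{t-1}(y)/n_t$.

Assume \eqref{eq:good}, which implies $n_{t-1}\geq uN/4$.
One type $y_0$ has $N_t(x^*,y_0)\geq N/4$, and the other type $y_1$ then has $N_{t-1}(y_1)\leq3n_{t-1}$.
By \eqref{eq:theta},
\[
\theta_t\geq\min\Big\{\frac14,\frac{uN}{12n_{t-1}}\Big\}\geq\frac{uN}{16n_{t-1}}\geq\frac u{16}.
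\]
Under $\Prob^\omega$, two distinct individuals of generation $t-1$ share a parent with probability at most
\[
\max_{i,y}\frac{\nu_t^{(i,y)}}{N_{t-1}(y)-1}\leq C\Big(\frac1{n_t}+\frac{\log N}{n_{t-1}}\Big)\leq C\,\frac{\log N}{uN}\,(\theta_{t+1}+\theta_t).
\]
It follows that $g(s,t)\leq C(1+\Theta(s,t))\log N/(uN)$ for $s\leq t<N^5$.

Fix $K\geq2$.
For $t\leq N^4$, take the smallest $s$ with $\Theta(s,t)\leq K$ and the largest $t'$ with $\Theta(t,t')\leq K$.
Then $t'<N^5$ for large $N$, and $\Theta(t,t')\geq K-1$.
Also $\Theta(s,t)\geq K-1$ unless $s=0$.
By Lemma~\ref{lem:meet},
\[
\max_{t\leq N^4}\delta(t)\leq Ce^{-K/C}+C\sqrt{K\log N/(uN)}.
\]
Letting $N\to\infty$ and then $K\to\infty$ verifies the last hypothesis of Theorem~\ref{thm:kingman}.

For the final assertion, let each allele mutate to the other with probability $u=(\log N)/(2N)$.
If an allele has exactly one carrier, make that carrier the parent of the whole next generation.
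Otherwise choose parents uniformly from the commoner allele, breaking ties by a fixed rule.
All parents in a generation have the same type, so the numbers of mutants are independent binomial variables, each equal to $1$ with probability $(\frac12+o(1))N^{-1/2}\log N$.
With probability tending to one, the whole population thus has a single parent in one of the last $\sqrt N$ generations.
In the other generations, given the types, a pair merges with probability at most $2/N$.
So with probability tending to one the whole sample merges in a single step, and no time change yields Kingman's coalescent.
\end{proof}

\subsection{Weighted matchings}

Part $(b)$ of the following lemma is closely related to the approximation of permanents by \citet{Mc14}.
Our proof uses a correlation decay recursion in the spirit of \citet{GK10}.

\begin{lemma}\label{lem:match}
Let $\sigma$ be a random permutation of $[N]$ with probabilities proportional to $\prod_jH(j,\sigma(j))$, where $\varepsilon\leq H\leq\varepsilon^{-1}$.
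Let $j$ and $v$ be $k$-tuples, each with distinct entries, where $k\leq n$. Then
\begin{enumerate}[label=$(\alph*)$]
\item $\kappa^{-k}\leq(N)_k\,\Prob[\sigma(j)=v]\leq\kappa^k$;
\item $\Prob[\sigma(j)=v]=(1+O(N^{-1}))\prod_{l=1}^k\Prob[\sigma(j_l)=v_l]$, with a constant depending only on $n$ and $\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Given another tuple $v'$, choose a permutation which takes $v$ to $v'$ and moves at most $2k$ points.
Composing with it is a bijection from $\{\sigma(j)=v\}$ to $\{\sigma(j)=v'\}$, and changes weights by a factor of at most $\varepsilon^{-4k}$.

$(b)$ By $(a)$ we may assume that $N$ is large.
Every positive square matrix can be made doubly stochastic by rescaling its rows and columns \citep{Si64}, and this does not change the law of $\sigma$.
Call the rescaled matrix $S$.
Its column factors are within a ratio $\varepsilon^{-2}$ of each other, so $1/(\kappa N)\leq S\leq\kappa/N$.
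For sets $I,V$ of equal size, let $Z(I,V)$ be the permanent of $S$ with rows $I$ and columns $V$ deleted.
If $I$ and $V$ are the sets of entries of $j$ and $v$, then
\begin{equation}\label{eq:perm}
\Prob[\sigma(j)=v]=\frac{Z(I,V)}{Z(\emptyset,\emptyset)}\prod_{l=1}^kS(j_l,v_l).
\end{equation}
Let $1+e_k$ be the largest ratio of two such permanents with $k$ deleted rows, when the deleted sets differ by replacing one row or one column.

Consider $V=V_0\cup\{y\}$ and $V'=V_0\cup\{y'\}$; rows are treated symmetrically.
Put $f(i):=Z(I\cup\{i\},V_0\cup\{y,y'\})$.
Expanding along the column that is retained,
\[
\frac{Z(I,V)}{Z(I,V')}=\frac{\sum_{i\notin I}S(i,y')f(i)}{\sum_{i\notin I}S(i,y)f(i)}.
\]
In particular $e_k\leq\kappa^2$.
Rescale $f$ so that $1\leq f\leq1+e_{k+1}$.
The two full columns of $S$ are probability vectors at total variation distance at most $1-1/\kappa$, and each gives $I$ mass at most $\kappa k/N$.
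So the denominator is at least $1-\kappa k/N$, and the numerator exceeds it by at most $(1-1/\kappa)e_{k+1}+\kappa k/N$.
For $k\leq N/(2\kappa)$ we obtain
\[
e_k\leq(1-1/\kappa)e_{k+1}+Ck/N.
\]
Iterating gives $e_k=O(N^{-1})$ for $k\leq n$.

Hence the ratio in \eqref{eq:perm} is independent of $v$ up to a factor $1+O(N^{-1})$.
Summed over tuples $v$ with distinct entries, the left side of \eqref{eq:perm} gives $1$ and the product gives $1+O(N^{-1})$.
The ratio is therefore $1+O(N^{-1})$.
The case $k=1$ allows $S(j_l,v_l)$ to be replaced by $\Prob[\sigma(j_l)=v_l]$, which proves $(b)$.
\end{proof}

\end{document}
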